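\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vol}{{\rm vol}}
\newcommand{\voct}{{v_{\rm oct}}}
\newcommand{\vtet}{{v_{\rm tet}}}
\newcommand{\Li}{{\rm Li}_2}
\DeclareMathOperator{\arcsinh}{arcsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exact volumes and sharp volume bounds for weaving knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the hyperbolic volume of the weaving knot $W(p,q)$ for all $p\geq3$ and $q\geq2$. We deduce upper and lower bounds that differ by $q/4$, whatever the number of strands, and an asymptotic formula whose error term is exponentially small in $p$ and is best possible.
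\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic link with $c$ crossings has volume less than $\voct\,c$, where $\voct\approx3.66$ is the volume of the regular ideal octahedron. The links that come close to this bound are large and have no short description of their geometry, so it is usually hard to say how close they come. In this paper we answer this question for the standard family of examples, the weaving knots.

For $p\geq3$ and $q\geq2$, the \emph{weaving knot} $W(p,q)$ is the closure of the alternating braid $(\sigma_1\sigma_2^{-1}\sigma_3\cdots\sigma_{p-1}^{\pm1})^q$. It has $(p-1)q$ crossings, and we call it a knot even when it has several components. It is also known as a Turk's head link; see the survey \cite{survey}. X.-S.~Lin proposed these knots as candidates for large volume at a given crossing number, and their volume per crossing does tend to $\voct$ as $p,q\to\infty$ \cite{ckp:gmax}.

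Champanerkar, Kofman and Purcell \cite{ckp:weaving} proved that for $q\geq7$,
\begin{equation}\label{eqn:ckp}
\voct(p-2)q\Big(1-\frac{4\pi^2}{q^2}\Big)^{3/2}\leq\vol(W(p,q))<\big(\voct(p-3)+4\vtet\big)q,
\end{equation}
where $\vtet\approx1.01$ is the volume of the regular ideal tetrahedron. They later introduced the right-angled volume, a lower bound for the volume of an alternating link \cite{ckp:right}. For $W(p,q)$ with $q\geq3$ it is computed from a stack of $p-2$ right-angled antiprisms, and gives
\begin{equation}\label{eqn:right}
\vol(W(p,q))\geq4(p-2)q\Big(\Lambda\big(\tfrac\pi4+\tfrac\pi{2q}\big)+\Lambda\big(\tfrac\pi4-\tfrac\pi{2q}\big)\Big),
\end{equation}
where $\Lambda(x)=-\int_0^x\log|2\sin u|\,du$. This is an equality for $W(3,3)$ and $W(4,4)$. However, for each fixed $q$, the errors in \eqref{eqn:ckp} and \eqref{eqn:right} grow linearly with $p$; see Remark~\ref{rem:compare}. The volume is known exactly on the two edges of the family. The knots $W(p,2)$ are two-bridge, so the work of Gu\'eritaud and Futer \cite{gf} applies. For three strands one has
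\begin{equation}\label{eqn:three}
\vol(W(3,q))=4q\Big(\Lambda\big(\tfrac\beta2+\tfrac\pi{2q}\big)+\Lambda\big(\tfrac\beta2-\tfrac\pi{2q}\big)\Big),\qquad\cos\beta=\cos\tfrac\pi q-\tfrac12;
\end{equation}
see Thurston \cite[Chapter~6]{thurston} and Vesnin and Mednykh \cite{vm}.

Our first result identifies the volume contributed by each additional strand. It is $q\,V(q)$, where
\[
V(q)=\voct-2\int_0^{\pi/q}\arcsinh(\sin u)\,du .
\]

\begin{theorem}\label{thm:bounds}
If $p\geq3$ and $q\geq2$, then
\[
-\frac q4\;<\;\vol(W(p,q))-\vol(W(3,q))-(p-3)\,q\,V(q)\;\leq\;0,
\]
with equality exactly when $p=3$.
\end{theorem}

This improves both sides of \eqref{eqn:ckp} for every $p$ and $q$, and removes the hypothesis $q\geq7$. For example, \eqref{eqn:ckp} places the volume of $W(100,7)$ between $215$ and $2517$, and \eqref{eqn:right} raises the lower bound to $2372$. Theorem~\ref{thm:bounds} places it between $2379.6$ and $2381.4$. The constant $1/4$ is not optimal, but it cannot be replaced by $1/5$.

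The remaining uncertainty can be made exponentially small. Define $\rho=\rho(q)\in(0,1)$ by
\[
\rho^2+\rho^{-2}=10+8\sin^2(\pi/q)+8\sqrt{1-\sin^4(\pi/q)} .
\]
Then $1/5<\rho\leq\sqrt5-2$.

\begin{theorem}\label{thm:asymp}
There are numbers $C(q)$ and $C_\infty$, and an absolute constant $K$, such that for all $p\geq3$ and $q\geq2$,
\[
\vol(W(p,q))=q\,\big((p-2)V(q)+C(q)+E(p,q)\big),\qquad|E(p,q)|\leq K\rho(q)^p .
\]
If $p$ is odd, then $E(p,q)\geq\rho(q)^p/K$, and $E(p',q)\leq E(p,q)$ for all $p'>p$. Moreover, $|C(q)-C_\infty|\leq K/q^2$ and $0.18<C_\infty<0.23$.
\end{theorem}

Thus the error term is best possible. When $p$ and $q$ tend to infinity at comparable rates, we obtain the volume up to an error that tends to zero:
\[
\vol(W(p,q))=\voct(p-2)q+C_\infty\,q-\pi^2p/q+O(1/q).
\]
We also find the most efficient weaving knots. They have many more strands than one might expect.

\begin{corollary}\label{cor:crossing}
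As the crossing number $c=(p-1)q$ tends to infinity,
\[
\liminf\frac{\voct\,c-\vol(W(p,q))}{c^{1/3}}=3\Big(\frac\pi2(\voct-C_\infty)\Big)^{2/3}.
\]
A sequence of weaving knots attains this limit if and only if $p/q^2$ tends to $(\voct-C_\infty)/2\pi^2$.
\end{corollary}

Both theorems come from an exact formula. Let $D(z)=\Im\Li(z)+\arg(1-z)\log|z|$ be the signed volume of the ideal tetrahedron with shape $z$.

\begin{theorem}\label{thm:exact}
Let $p\geq3$, $q\geq2$, $m=p-2$ and $\theta=\pi/q$. There is a unique solution $(z_1,\dots,z_m)$, with $\Im z_j>0$ and $\Re(z_j^{\pm1})<\cos\theta$, of the equations
\begin{equation}\label{eqn:system}
\Big(2\cos\theta-z_j-\frac1{z_j}\Big)^2=\Big(1-\frac{z_j}{\bar z_{j-1}}\Big)\Big(1-\frac{\bar z_{j+1}}{z_j}\Big),\qquad1\leq j\leq m,
\end{equation}
where factors involving $z_0$ or $z_{m+1}$ are replaced by $1$. For this solution,
\begin{equation}\label{eqn:exact}
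\vol(W(p,q))=2q\sum_{j=1}^m\big(D(z_je^{i\theta})+D(z_je^{-i\theta})\big)+q\sum_{j=2}^mD(\bar z_j/z_{j-1}).
\end{equation}
\end{theorem}

The proof of \eqref{eqn:ckp} drills out the braid axis, estimates volume by angle structures, and then fills the axis back in. We work in the knot complement itself. In Section~\ref{sec:decomp} we divide it into twisted antiprisms and tetrahedra, extending the classical decomposition for $p=3$ \cite{thurston,sakuma-weeks}. The tetrahedra can be negatively oriented, so the maximum principle of Casson and Rivin \cite{rivin} is not available. In Section~\ref{sec:bounds} we replace it by a minimax principle. The volume is the saddle value of a dilogarithm potential, of the kind used in \cite{neumann-zagier,yokota}, and this gives upper and lower bounds at once. Section~\ref{sec:conv} proves Theorem~\ref{thm:asymp}. The only numerical input is a short list of values of elementary functions and their integrals, recorded where they are used. We do not have a closed form for $C(q)$, and we do not determine the sign of $E(p,q)$ for even $p$.

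\section{Decomposition of weaving knots}\label{sec:decomp}

Throughout, $m=p-2$, $\theta=\pi/q$ and $t=2\cos\theta$. In this section we show that a solution of \eqref{eqn:system} gives the complete hyperbolic structure. Solutions are found in Section~\ref{sec:bounds}.

We use Penner's lambda lengths \cite{penner}. Given horospheres of diameters $h,h'$ at points $u,u'\in\mathbb C$, the geodesic $uu'$ has lambda length $\lambda(uu')=|u-u'|/\sqrt{hh'}$. This is invariant under isometries, and three lambda lengths determine an ideal triangle together with its horospheres. In the vertex link of an ideal tetrahedron, each angle is the dihedral angle at a pair of opposite edges. The side facing that angle is proportional to the product of the lambda lengths of the pair.

\subsection{Antiprisms}
Let $\Omega=\{z:\Im z>0,\ \Re(z^{\pm1})<\cos\theta\}$. Write $z=e^{i\psi}$ and $\psi=\alpha+iy$, so that $\Omega$ is given by $0<\alpha<\pi$ and $e^{\pm y}\cos\alpha<\cos\theta$. On $\Omega$, the number $t-z-1/z=t-2\cos\psi$ has positive real part. Denote its argument by $\sigma\in(-\pi/2,\pi/2)$. Let $a(\psi)$ be the primitive of $-\log(t-2\cos\psi)$ whose values on the real interval $(\theta,\pi)$ are
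\[
a(\alpha)=2\Lambda\big(\tfrac{\alpha+\theta}2\big)+2\Lambda\big(\tfrac{\alpha-\theta}2\big).
\]

Consider the M\"obius involution $\zeta(z)=(ze^{i\theta}-1)/(z-e^{i\theta})$. It maps $\Omega$ onto $\{|\zeta|>1,\ |\arg\zeta|<\theta\}$. Let $A(z)$ be the convex hull of the two \emph{rings} of ideal points $e^{i(2k+1)\theta}$ and $\zeta e^{2ik\theta}$, where $\zeta=\zeta(z)$. Because the rings interlace, $A(z)$ is an antiprism, with two regular $q$-gons and $2q$ lateral triangles as faces. Label the vertices $L=e^{-i\theta}$, $R=e^{i\theta}$, $O=\zeta$ and $O'=\zeta e^{2i\theta}$.

When $q=2$, the antiprism is a tetrahedron. In that case we regard each $q$-gon as a bigon with two coincident edges, and measure dihedral angles at these edges from the plane through them perpendicular to the axis $0\infty$.

Volumes of such antiprisms are also computed in \cite{drums}. We need the following form.

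\begin{lemma}\label{lem:antiprism}
The dihedral angles of $A(z)$ are $\alpha$ at the ring edges, $\pi-\alpha+\sigma$ at $RO$, and $\pi-\alpha-\sigma$ at $LO$. For rotationally symmetric horospheres,
\[
\frac{\lambda(LO)}{\lambda(RO)}=|z|,\qquad\frac{\lambda(LR)\,\lambda(OO')}{\lambda(LO)\,\lambda(RO)}=|t-z-1/z|.
\]
Finally, $\vol(A(z))/q=D(ze^{i\theta})+D(ze^{-i\theta})=\Re a(\psi)-y\sigma$.
\end{lemma}

\begin{proof}
The involution sends $R$ to $\infty$, and sends its neighbors $L$, $e^{3i\theta}$, $O'$, $O$ to $0$, $t$, $t-1/z$, $z$. The angles of this quadrilateral are the dihedral angles at $R$. The angle at the outer ring edges is then also $\alpha$, since the angles at $O$ add to $2\pi$. The lambda lengths follow from
\[
z=e^{i\theta}\,\frac{\zeta-L}{\zeta-R},\qquad t-z-\frac1z=\frac{4\zeta\sin^2\theta}{(\zeta-L)(\zeta-R)}.
\]
To find the volume, cone the faces to $\infty$ and add signed volumes. The two $q$-gons cancel, and the triangles $ORL$ and $ROO'$ give tetrahedra of shapes $ze^{-i\theta}$ and $ze^{i\theta}$. Since $dD(w)=\log|w|\,d\arg(1-w)-\log|1-w|\,d\arg w$, both of the expressions for the volume have differential $-\log|t-2\cos\psi|\,d\alpha-y\,d\sigma$. They agree when $y=0$, hence everywhere.
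\end{proof}

\subsection{Gluing}
Given $z_1,\dots,z_m\in\Omega$, define $\psi_j,\alpha_j,y_j,\sigma_j$ as above. Put $w_j=\bar z_j/z_{j-1}$ for $2\leq j\leq m$, and $w_1=w_{m+1}=0$. Put $\nu_j=-\arg(1-w_j)$. For $2\le j\le m$, the argument of $w_j$ is $2\pi-\alpha_{j-1}-\alpha_j\in(0,2\pi)$, so $\nu_j$ lies between $0$ and $\alpha_{j-1}+\alpha_j-\pi$. Define the \emph{potential}
\[
\Phi_m(\psi_1,\dots,\psi_m)=2\sum_{j=1}^m\Re a(\psi_j)+\sum_{j=2}^m\Im\Li(w_j).
\]
Differentiating, we find that $F_j:=-\partial\Phi_m/\partial\alpha_j+i\,\partial\Phi_m/\partial y_j$ is given by
\begin{equation}\label{eqn:F}
F_j=2\log(t-2\cos\psi_j)-\log(1-\bar w_j)-\log(1-w_{j+1}).
\end{equation}
Both $\nu_j$ and $\nu_{j+1}$ lie in $(\alpha_j-\pi,\alpha_j)$, so $|\Im F_j|=|2\sigma_j-\nu_j+\nu_{j+1}|<2\pi$. Hence the solutions of \eqref{eqn:system} in $\Omega^m$ are exactly the critical points of $\Phi_m$. They satisfy
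\begin{equation}\label{eqn:angles}
2\sigma_j=\nu_j-\nu_{j+1}.
\end{equation}

\begin{lemma}\label{lem:gluing}
The function $\Phi_m$ has at most one critical point in $\Omega^m$. At a critical point, $\vol(W(p,q))=q\,\Phi_m$, and \eqref{eqn:exact} holds.
\end{lemma}

\begin{proof}
We begin with the combinatorics. Label the crossings of the standard diagram $v_{j,k}$, where $1\leq j\leq p-1$, $k\in\mathbb Z/2q$ and $k\equiv j\pmod2$. Those with a given $j$ form \emph{ring $j$}. Edges join $v_{j,k}$ to $v_{j+1,k\pm1}$, and also join consecutive vertices of rings $1$ and $p-1$. Two regions are $q$-gons. Every other region has vertices
\[
I=v_{j-1,k},\qquad L=v_{j,k-1},\qquad O=v_{j+1,k},\qquad R=v_{j,k+1},
\]
with $I$ omitted if $j=1$ and $O$ omitted if $j=p-1$. We call $j$ its \emph{level}. Direct the edges so that regions of odd level are cycles $I\to L\to O\to R\to I$, and regions of even level are the reverse cycles.

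We use the checkerboard decomposition of an alternating link \cite{menasco}, \cite[Chapter~11]{purcell}. Take two balls $P^\pm$, each carrying the diagram graph on its boundary, with the vertices removed. Glue each region of $P^+$ to the same region of $P^-$, moving every edge one step along its cycle. The result is the complement of $W(p,q)$, up to mirror image. Each crossing $v$ gives one edge of the complement, formed from the two edges of $P^+$ that enter $v$ and the two edges of $P^-$ that leave $v$. This \emph{crossing edge} has level $j$ if $v$ lies on ring $j$.

Now fix a critical point. Let $r_1=1$, and let $r_{j+1}/r_j$ be $\zeta(z_j)$ for odd $j$ and $\overline{\zeta(z_j)}$ for even $j$. Place the vertex $v_{j,k}$ of $P^\pm$ at $r_je^{\pm ik\theta}$. Rings $j$ and $j+1$ span a copy $A_j$ of $A(z_j)$ or its mirror image, and we realize $P^\pm$ as the stack $A_1\cup\dots\cup A_m$. In both stacks, the edges of $A_j$ that correspond to $RO$ in Lemma~\ref{lem:antiprism} have level $j$, and those that correspond to $LO$ have level $j+1$. Each quadrilateral region is folded along its diagonal $LR$. The gluing matches the diagonal $LR$ of $P^-$ with the diagonal $IO$ of $P^+$. To pass from one diagonal to the other we use the tetrahedron $\Delta$ spanned by the vertices $I,L,O,R$ of $P^+$. There are three cases for a quadrilateral of level $j$.

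If $\alpha_{j-1}+\alpha_j>\pi$, then $P^+$ is concave along $LR$. We attach $\Delta$ to $P^+$ along the two faces containing $LR$, and glue its other two faces to $P^-$. If $\alpha_{j-1}+\alpha_j=\pi$, then $\Delta$ is flat, and we glue the planar quadrilaterals directly.

If $\alpha_{j-1}+\alpha_j<\pi$, which forces $q\geq3$, we cut $\Delta$ out of $P^+$. We must check that this can be done for all such quadrilaterals at once. Let $o_j$ be the center of the $q$-gon on ring $j$. Triangulate $A_j$ by joining each lateral face to the center of the $q$-gon with which it shares an edge, and joining each lateral edge to the segment $o_jo_{j+1}$. This is a triangulation when $\zeta$ is real. It remains one throughout $|\zeta|>1$, $|\arg\zeta|<\theta$, because none of its tetrahedra degenerates there. The geodesic $IO$ lies in the open wedge between the half-planes that join the axis to $L$ and to $R$. Since $\alpha_{j-1}+\alpha_j<\pi$, it crosses the plane of ring $j$ on the same side of $LR$ as $o_j$. Thus it crosses the interior of the triangle $o_jLR$. A 2--3 move therefore replaces $o_jLRI$ and $o_jLRO$ by $o_jLIO$, $o_jRIO$ and $\Delta$, and we delete $\Delta$. Different quadrilaterals involve different tetrahedra, so the moves do not interfere. In this case we count the angles and volume of $\Delta$ negatively.

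Next we check that lengths match. Choose $\eta_j>0$ with $\eta_{j+1}/\eta_j=|z_j|$, and put $\xi_j=\eta_j|1-w_j|^{1/2}$. Choose horospheres so that the edges of ring $j$ have lambda length $\xi_j$. By \eqref{eqn:system}, $\xi_j\xi_{j+1}=\eta_j\eta_{j+1}|t-z_j-1/z_j|$. So by Lemma~\ref{lem:antiprism}, all lateral edges of level $j$ have lambda length $\eta_j$. So do the ring edges for $j=1$ and $j=p-1$, where $\xi_j=\eta_j$.

A tetrahedron $\Delta$ of level $j$ has two opposite edges of level $j$, and two opposite edges of levels $j-1$ and $j+1$. Since $\eta_{j-1}\eta_{j+1}/\eta_j^2=|w_j|$, its vertex link is the triangle $0,1,w_j$. It follows that $\lambda(LR)\lambda(IO)=\eta_j^2|1-w_j|$, so $\lambda(IO)=\xi_j$. Hence all edges that are to be identified have equal lambda lengths, and all faces are glued by isometries that respect the horospheres.

Now consider angle sums. The signed angles of $\Delta$ are $2\pi-\alpha_{j-1}-\alpha_j$ at the diagonals, $\nu_j$ at the edges of level $j\pm1$, and $\alpha_{j-1}+\alpha_j-\pi-\nu_j$ at the edges of level $j$. So the sum at each diagonal is $2\pi$. A crossing edge of level $j$, with $1<j<p-1$, meets $A_{j-1}$ and $A_j$ once in each stack. It passes through two regions of level $j$ and one region of each of the levels $j\pm1$. Its angle sum is
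\[
2(\pi-\alpha_{j-1}-\sigma_{j-1})+2(\pi-\alpha_j+\sigma_j)+2(\alpha_{j-1}+\alpha_j-\pi-\nu_j)+\nu_{j-1}+\nu_{j+1},
\]
which is $2\pi$ by \eqref{eqn:angles}. At levels $1$ and $p-1$ the sums are $2\pi+2\sigma_1+\nu_2$ and $2\pi-2\sigma_m+\nu_m$, again $2\pi$. When $q=2$, each bigon merges two distinct edges into one, whose angle sum is $2\pi+2\pi-\pi-\pi$.

We thus obtain a hyperbolic structure on the complement. It is complete because the horospheres close up to tori \cite[Chapter~3]{thurston}. Adding the volumes of the pieces gives \eqref{eqn:exact}. Since $D(w_j)=\Im\Li(w_j)-\nu_j(y_{j-1}-y_j)$, Lemma~\ref{lem:antiprism} and \eqref{eqn:angles} give
\[
\vol(W(p,q))/q=\Phi_m-\sum_jy_j(2\sigma_j-\nu_j+\nu_{j+1})=\Phi_m .
\]
Finally, by Mostow--Prasad rigidity, two critical points give the same ideal vertices for the antiprisms of $P^-$, up to isometry. These determine the $z_j$.
\end{proof}

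\subsection{Weaving knots with three strands}
When $m=1$, the critical point is $\psi_1=\beta$, where $t-2\cos\beta=1$. So $\vol(W(3,q))=2q\,a(\beta)$, which recovers \eqref{eqn:three}. Note that $a$ is concave on $(\theta,\pi)$, so $\beta$ is its maximum there.

\section{Saddle points and volume bounds}\label{sec:bounds}

In this section we locate the critical point of $\Phi_m$ and estimate the critical value. The analysis also makes sense for $\theta=0$, which we include as the case $q=\infty$.

Define $\gamma\in[0,\pi/4]$ by $\sin2\gamma=\sin^2\theta$, so that $\cos\theta=\cos\gamma-\sin\gamma$. Put $\kappa=\tan\gamma\in[0,1]$ and $\psi_*=\pi/2+\gamma$. Then $t-2\cos\psi_*=2\sin\psi_*$. This says that $(\psi_*,\psi_*)$ is a critical point of the real function
\[
b(\alpha,\alpha')=a(\alpha)+a(\alpha')-2\Lambda\big(\tfrac{\alpha+\alpha'}2\big).
\]

\begin{lemma}\label{lem:V}
We have $b(\psi_*,\psi_*)=V(q)$.
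\end{lemma}

\begin{proof}
At $\theta=0$, both sides equal $8\Lambda(\pi/4)=\voct$. For fixed real $\alpha$,
\begin{equation}\label{eqn:dtheta}
\frac{\partial a}{\partial\theta}=-\log\frac{\sin\frac{\alpha+\theta}2}{\sin\frac{\alpha-\theta}2}=-\arcsinh\frac{\sin\alpha\sin\theta}{\cos\theta-\cos\alpha}.
\end{equation}
Since $(\psi_*,\psi_*)$ is critical, $b(\psi_*,\psi_*)$ has derivative $-2\arcsinh(\sin\theta)$.
\end{proof}

Write $\psi_j=\psi_*+\delta_j$ with $\delta_j=x_j+iy_j$, and let $\Psi_m(\delta)=\Phi_m-mV(q)$. Put
\begin{gather*}
N(u)=1+\sin u-\kappa(1-\cos u),\qquad\omega=\log(2\cos\gamma)+i\gamma,\\
g(u)=\log\frac{1+e^{-i(2\gamma+u)}}{1+e^{-2i\gamma}}=\log\Big(\cos\frac u2-\kappa\sin\frac u2\Big)-\frac{iu}2 .
\end{gather*}
Since $t-2\cos\psi_j=2\cos\gamma\,N(\delta_j)$, equation \eqref{eqn:F} becomes
\begin{equation}\label{eqn:F2}
F_j=2\log N(\delta_j)-\overline{g(\delta_{j-1}+\bar\delta_j)}-g(\delta_j+\bar\delta_{j+1}),
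\end{equation}
where the term $-\bar g$ is replaced by $\omega$ if $j=1$, and the term $-g$ by $\bar\omega$ if $j=m$. Integrating from $\delta=0$ gives
\begin{equation}\label{eqn:Psi}
\Psi_m=2\Lambda(\psi_*)-\Re\Big(\omega\delta_1+\bar\omega\delta_m+2\sum_{j=1}^m\int_0^{\delta_j}\log N-\sum_{j=1}^{m-1}\int_0^{\delta_j+\bar\delta_{j+1}}g\Big).
\end{equation}
This is invariant under the symmetry $\delta_j\mapsto\bar\delta_{m+1-j}$.

For $m\geq2$, let $B_m$ be the box defined by
\begin{align*}
-0.43\leq x_j\leq0,\quad&|y_j|\leq0.3&&(j=1,m),\\
|x_j|\leq0.14,\quad&|y_j|\leq0.15&&(1<j<m).
\end{align*}
It lies in $\Omega^m$. Indeed, $\cos\alpha_j=-\sin(\gamma+x_j)$ is negative unless $\gamma\leq0.43$, and in that case $e^{|y_j|}\cos\alpha_j\leq1.35(0.43-\gamma)<0.9-\gamma\leq\cos\theta$.

\begin{lemma}\label{lem:convex}
On $B_m$, the Hessian of $\Psi_m$ in $x$ is at most $-\frac43$ times the identity, and its Hessian in $y$ is at least $\frac43$ times the identity. Also, for $x,x'\in[-0.43,0.14]$,
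\begin{equation}\label{eqn:b}
b(\psi_*+x,\psi_*+x')\leq V(q)-\tfrac18(x^2+x'^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=N'/N$. The Hessians of $-\Psi_m$ in $x$ and of $\Psi_m$ in $y$ are the quadratic forms
\begin{equation}\label{eqn:hess}
\sum_{j=1}^m2\Re h(\delta_j)\,s_j^2+\frac12\sum_{j=1}^{m-1}\Re\tan\Big(\gamma+\frac{\delta_j+\bar\delta_{j+1}}2\Big)(s_j\pm s_{j+1})^2 .
\end{equation}

We first bound $\Re h$. With $\tilde N=N(x)+(1-\kappa)(\cosh y-1)$, a direct computation gives
\[
\Re h(x+iy)=\frac{\cos x-\kappa\sin x}{\tilde N+2\kappa\sinh^2y/\tilde N}\geq\frac{\cos x-\kappa\sin x}{N(x)+\big(\frac{1-\kappa}2+\frac{2\kappa}{N(x)}\big)\sinh^2y}.
\]
Put $\varepsilon=\frac12(1+3\kappa)\sinh^2y$. If $0\leq x\leq0.14$, then $1\leq N(x)\leq1+x$, so
\[
\Re h\geq\frac{1-x^2/2-\kappa x}{1+x+\varepsilon}\geq1-(1+\kappa)x-\varepsilon .
\]
If $-0.43\leq x\leq0$, then $0.49\leq N(x)\leq\cos x$. For $|y|\leq0.3$ the denominator above increases with $N(x)$ in this range, so
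\[
\Re h\geq\frac1{1+\varepsilon/\cos^2x}\geq1-1.25\,\varepsilon .
\]
Write $x^+=\max(x,0)$. Since $\sinh^20.15<0.0228$ and $\sinh^20.3<0.0928$,
\[
2\Re h(\delta_j)\geq\begin{cases}1.97-2x_j^+-0.35\kappa&(1<j<m),\\1.88-0.35\kappa&(j=1,m).\end{cases}
\]

Now consider the second sum in \eqref{eqn:hess}. For $|u|<\pi/2$ we have $\Re\tan(u+iv)\geq\min(0,\tan u)$, and $\tan u\leq1.07u$ on $[0,0.43]$. So the $j$th term is at least
\[
-1.07\,\big(-\gamma-\tfrac12(x_j+x_{j+1})\big)^+(s_j^2+s_{j+1}^2).
\]
The total loss in the coefficient of $s_j^2$ is therefore at most $1.07(0.43-x_j-2\gamma)^+$ for $1<j<m$, and at most $1.07(0.43-\gamma)^+$ for $j=1,m$. If this bound is zero, the coefficient is at least $1.34$. If not, then $\gamma<0.43$ and $\kappa\leq1.07\gamma$. The coefficient is then at least $1.509-2x_j^++1.07x_j\geq1.35$ for $1<j<m$, and at least $1.41$ for $j=1,m$. This proves the first statement.

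The Hessian of $-b$ is $h(x)s^2+h(x')s'^2+\frac12\tan(\gamma+\frac{x+x'}2)(s+s')^2$. Since $h\geq0.72$ and $\tan0.43<0.46$, it is at least $0.26(s^2+s'^2)$. Now \eqref{eqn:b} follows from Lemma~\ref{lem:V}.
\end{proof}

A continuous concave--convex function on a product of compact convex sets has a saddle point \cite{sion}. So $\Psi_m$ has a saddle point $\delta=x+iy$ on $B_m$, which is unique by strictness and is therefore symmetric: $\delta_j=\bar\delta_{m+1-j}$. Let $G_m=\Psi_m(\delta)$. For $m=1$, put $G_1=2a(\beta)-V(q)$, the maximum of $\Psi_1$ over real arguments. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm on $\mathbb C^m=\mathbb R^{2m}$.

\begin{lemma}\label{lem:saddle}
Let $\delta^0=x^0+iy^0$ be any point of $B_m$, and let $F^0=F(\delta^0)$. Then
\begin{gather}
\Psi_m(x^0,y)+\tfrac23\|x-x^0\|^2\leq G_m\leq\Psi_m(x,y^0)-\tfrac23\|y-y^0\|^2,\label{eqn:s1}\\
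\tfrac43\|\delta-\delta^0\|^2+\langle F^0,\delta-\delta^0\rangle\leq0,\label{eqn:s2}\\
-\tfrac38\|\Im F^0\|^2\leq G_m-\Psi_m(\delta^0)\leq\tfrac38\|\Re F^0\|^2.\label{eqn:s3}
\end{gather}
\end{lemma}

\begin{proof}
The point $x$ maximizes $\Psi_m(\cdot,y)$ and $y$ minimizes $\Psi_m(x,\cdot)$, so Lemma~\ref{lem:convex} gives \eqref{eqn:s1}. The same lemma gives
\begin{align*}
\Psi_m(x,y^0)&\leq\Psi_m(\delta^0)-\langle\Re F^0,x-x^0\rangle-\tfrac23\|x-x^0\|^2,\\
\Psi_m(x^0,y)&\geq\Psi_m(\delta^0)+\langle\Im F^0,y-y^0\rangle+\tfrac23\|y-y^0\|^2.
\end{align*}
Subtracting these and using \eqref{eqn:s1} gives \eqref{eqn:s2}. Completing the square in each gives \eqref{eqn:s3}.
\end{proof}

\begin{lemma}\label{lem:interior}
The saddle point lies in the interior of $B_m$, and $x_1\leq-0.08$.
\end{lemma}

\begin{proof}
Take $\delta^0=(d,0,\dots,0,\bar d)$, with $d$ as in the table below. Put $e_k=2\log N(d)+\omega-g(kd)$. By \eqref{eqn:F2},
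\begin{equation}\label{eqn:residual}
F^0=\begin{cases}(e_2,\bar e_2)&(m=2),\\(e_1,-2\Re g(d),\bar e_1)&(m=3),\\(e_1,-\overline{g(d)},0,\dots,0,-g(d),\bar e_1)&(m\geq4).\end{cases}
\end{equation}
Let $r=\|F^0\|/\sqrt2$. The values are as follows, with decimals in the last two columns rounded to the places shown.
\[
\begin{array}{c|c|c|c}
&4\leq q\leq\infty&q=3&q=2\\\hline
d&-1/4&-1/4-i/10&-1/5-i/5\\\hline
\Re e_1&[0.042,\,0.133]&0.0194&-0.0210\\
\Im e_1&\gamma-1/8&-0.0070&0.0253\\
\Re e_2&[0.033,\,0.157]&0.0354&-0.0149\\
\Im e_2&\gamma-1/4&-0.1342&-0.1235\\
\Re g(d)&[-0.008,\,0.026]&-0.0013&-0.0011\\
\Im g(d)&1/8&0.1404&0.1813\\\hline
r\ (m=2)&\leq0.296&\leq0.139&\leq0.125\\
r\ (m=3)&\leq0.195&\leq0.021&\leq0.034\\
r\ (m\geq4)&\leq0.230&\leq0.143&\leq0.185
\end{array}
\]
For $q\geq4$ we have $0\leq\gamma\leq\pi/12$. The three real parts are then monotone in $\gamma$, so it suffices to evaluate them at the endpoints.

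Inequality \eqref{eqn:s2} says that the vector $\delta-\delta^0+\frac38F^0$ has norm at most $\frac38\sqrt2\,r$. This vector is symmetric, so all its entries have modulus at most $\frac38r$, except possibly the middle entry when $m$ is odd. Thus, away from the middle,
\[
|x_j-x_j^0|\leq\tfrac38(|\Re F_j^0|+r),\qquad|y_j-y_j^0|\leq\tfrac38(|\Im F_j^0|+r).
\]
In the middle, $y_j=0$ and $|x_j|\leq\frac38(|F_j^0|+\sqrt2\,r)$. In every column of the table, this gives $-0.42\leq x_1\leq-0.08$ and $|y_1|\leq0.295$, as well as $|x_j|\leq0.13$ and $|y_j|\leq0.14$ for $1<j<m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The case $m=1$ was treated at the end of Section~\ref{sec:decomp}. For $m\geq2$, the saddle point is interior, so it is a critical point. Apply Lemma~\ref{lem:gluing}.
\end{proof}

We now know that
\begin{equation}\label{eqn:volG}
\vol(W(p,q))=q\,\big(mV(q)+G_m\big).
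\end{equation}
In particular, \eqref{eqn:s3} turns any approximate solution in $B_m$ into rigorous upper and lower volume bounds. The next lemma compares different numbers of strands.

\begin{lemma}\label{lem:odd}
Let $m=2k+1\geq1$ and $n>m$, and let $\delta$ be the saddle point of $\Psi_n$. Then $G_n\leq G_m-\frac18|\delta_{k+1}|^2$.
\end{lemma}

\begin{proof}
Let $y'$ be the imaginary part of the critical point of $\Psi_m$. Its middle entry is zero. Repeat that entry to obtain a vector $y^0$ of length $n$, and let $x'=(x_1,\dots,x_k,x_{k+1},x_k,\dots,x_1)$. Since $x$ is symmetric, and $\Im\Li(e^{-iu})=-2\Lambda(u/2)$ for real $u$, the definition of $\Phi_n$ gives
\[
\Psi_n(x,y^0)=\Psi_m(x',y')+\sum_{j=k+1}^{n-k-1}\big(b(\psi_*+x_j,\psi_*+x_{j+1})-V(q)\big).
\]
By \eqref{eqn:s1}, the left side is at least $G_n+\frac23y_{k+1}^2$. By \eqref{eqn:s1} and \eqref{eqn:b}, the right side is at most $G_m-\frac18x_{k+1}^2$.
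\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By \eqref{eqn:volG}, we must show that $0<G_1-G_m<1/4$ for $m\geq2$. The first inequality is the case $k=0$ of Lemma~\ref{lem:odd}, since $\delta_1\neq0$.

For the second, let $f(u)=\log(2\cos\gamma\,N(-u))=\log(t+2\sin(\gamma-u))$. This function vanishes at $u_0=\psi_*-\beta$, and it decreases as either $u$ or $\gamma$ increases. By \eqref{eqn:Psi},
\begin{equation}\label{eqn:G1}
G_1=2\Lambda(\psi_*)+2\int_0^{u_0}f .
\end{equation}

Suppose first that $q\geq3$, so that $u_0>1/4$. Apply \eqref{eqn:s3} with $\delta^0=(-\frac14,0,\dots,0,-\frac14)$. Since $\Re g(-u)\leq\kappa u/2$ for $0\leq u\leq1/2$, equations \eqref{eqn:Psi} and \eqref{eqn:residual} give $G_1-G_m\leq J_1+J_2+J_3$, where
\begin{gather*}
J_1=2\int_{1/4}^{u_0}f,\qquad J_2=-2\int_0^{1/4}\log N(-u)\,du,\\
J_3=\max\Big\{\frac\kappa{16}+\frac34\Big(\gamma-\frac14\Big)^2,\ \frac\kappa{32}+\frac34\Big(\gamma-\frac18\Big)^2+\frac3{256}\Big\}.
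\end{gather*}
The two entries of the maximum correspond to $m=2$ and $m\geq3$.

The term $J_2$ increases with $\gamma$, and at $q=3$ it is less than $0.072$. The term $J_1$ decreases with $\gamma$, and at $\gamma=0$ it is less than $0.118$. The term $J_3$ is convex in $\gamma$, and is less than $0.047$ at $\gamma=0$ and $\gamma=\pi/12$. So $G_1-G_m<0.237$ for $q\geq4$. For $q=3$ we have $u_0=\gamma=0.4240\ldots$ and $f(u)\leq2(\gamma-u)$. Hence $J_1<0.061$ and $J_3<0.093$, so $G_1-G_m<0.226$.

Now let $q=2$, and take $d=-(1+i)/5$ as in the table. Here \eqref{eqn:G1} gives $G_1-2\Lambda(\psi_*)=\vtet-\voct/4=0.09898$, to five places. To the same accuracy,
\begin{gather*}
\Re(\omega d)=0.08776,\qquad\Re\int_0^d\log N=-0.00656,\\
\Re\int_0^dg=0.01879,\qquad\Re\int_0^{2d}g=0.07114 .
\end{gather*}
The integrals can be read from the Taylor series of $\log N(u)=\frac12\log(1+\sin2u)$ and $g(u)=\log N(-u/2)-iu/2$. By \eqref{eqn:Psi}, $G_1-\Psi_m(\delta^0)$ is less than $0.178$ for $m=2$, and lies between $0.210$ and $0.211$ for $m\geq3$. Since $\frac38\|F^0\|^2=\frac34r^2<0.026$, inequality \eqref{eqn:s3} gives $G_1-G_m<0.237$.
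\end{proof}

For $q=2$ and $m\geq3$ we also have $\frac38\|\Re F^0\|^2<0.001$, so $G_1-G_m>0.209$. This is why $1/4$ cannot be replaced by $1/5$.

\begin{remark}\label{rem:compare}
By \eqref{eqn:dtheta}, $4\vtet-2\theta^2\leq2a(\beta)<4\vtet$ and $\voct-\theta^2\leq V(q)<\voct$. So the upper bound of Theorem~\ref{thm:bounds} is smaller than that of \eqref{eqn:ckp}. The lower bound is at least $q\big((p-2)(\voct-2\theta^2)+0.14\big)$, which exceeds that of \eqref{eqn:ckp}. The right side of \eqref{eqn:right} is $(p-2)q\,b(\pi/2,\pi/2)$, and $b(\pi/2,\pi/2)\leq V(q)-\gamma^2/4$ by \eqref{eqn:b}. Thus none of the earlier bounds has the correct slope in $p$.
\end{remark}

\section{Convergence of volumes of weaving knots}\label{sec:conv}

In this section we prove Theorem~\ref{thm:asymp} by showing that, away from the two ends of the stack, the antiprisms converge exponentially fast to $A(e^{i\psi_*})$. All implied constants are absolute.

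Let $\delta$ be the saddle point of $\Psi_m$, and let $M=\lfloor m/2\rfloor$. For $1\leq k\leq M-1$ and $n\geq m$, define the truncation
\[
\delta^{k,n}=(\delta_1,\dots,\delta_k,0,\dots,0,\bar\delta_k,\dots,\bar\delta_1)\in B_n .
\]

\begin{lemma}\label{lem:decay}
For $1\leq j\leq M-1$, the ratio $|\delta_j|/\rho^j$ is bounded above and below by positive absolute constants.
\end{lemma}

\begin{proof}
We first obtain a crude rate. Let $2\leq k\leq M-1$, and apply \eqref{eqn:s2} with $\delta^0=\delta^{k,m}$. The vector $\delta-\delta^0$ is supported in positions $k+1,\dots,m-k$. In these positions, $F^0$ is $(-\overline{g(\delta_k)},0,\dots,0,-g(\delta_k))$. Hence
\[
\tfrac83|\delta_{k+1}|^2\leq2\,|g(\delta_k)|\,|\delta_{k+1}|.
\]
For $|\Re u|\leq0.14$ and $|\Im u|\leq0.15$, we have $|g'(u)|=|1+e^{i(2\gamma+u)}|^{-1}\leq0.82$. It follows that
\begin{equation}\label{eqn:crude}
|\delta_{k+1}|\leq\tfrac23|\delta_k|\qquad(2\leq k\leq M-1).
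\end{equation}

In the other direction, $g$ has only one zero on the compact range of arguments that occurs, namely a simple zero at $0$. So $|u|=O(|g(u)|)$ there. For $2\leq j\leq M-1$, the equation $F_j=0$ and \eqref{eqn:crude} give
\[
|\delta_{j-1}+\bar\delta_j|=O(|\delta_j|+|\delta_{j+1}|)=O(|\delta_j|).
\]
Since $|\delta_1|\geq0.08$, the ratios $u_j=\delta_j/\bar\delta_{j-1}$ are defined for $2\leq j\leq M$, and are bounded away from zero for $j\leq M-1$.

Now let $3\leq j\leq M-1$. Expanding $F_j=0$ to first order,
\[
(4+2\kappa)\delta_j+(\kappa-i)\bar\delta_{j-1}+(\kappa+i)\bar\delta_{j+1}=O(|\delta_{j-1}|^2).
\]
Dividing by $\bar\delta_{j-1}$ and using \eqref{eqn:crude}, we obtain
\[
u_j=T(u_{j+1})+O\big((2/3)^j\big),\qquad\text{where}\quad T(u)=\frac{i-\kappa}{4+2\kappa+(\kappa+i)\bar u}.
\]
Since $4+2\kappa\geq4|\kappa+i|$, the map $T$ sends the closed unit disk into itself with Lipschitz constant at most $1/9$. Let $u_*$ be its fixed point. Taking moduli in $(4+2\kappa)u_*=i-\kappa-(\kappa+i)|u_*|^2$ gives
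\[
\big(|u_*|+|u_*|^{-1}\big)^2=\frac{(4+2\kappa)^2+4}{1+\kappa^2}=12+8\sin2\gamma+8\cos2\gamma .
\]
Thus $|u_*|=\rho$. Summing the inequalities $|u_j-u_*|\leq\frac19|u_{j+1}-u_*|+O((2/3)^j)$ shows that $\sum_{j=3}^{M-1}|u_j-u_*|=O(1)$. As the $|u_j|$ are bounded away from zero, $\sum_{j=2}^{M-1}\big|\log(|u_j|/\rho)\big|=O(1)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Let $m\geq6$, $k=M-1$ and $n\geq m$. By \eqref{eqn:Psi}, the value $\Psi_n(\delta^{k,n})$ does not depend on $n$. By \eqref{eqn:F2}, the vector $F(\delta^{k,n})$ vanishes outside positions $k$, $k+1$ and their mirror images, and there it is $O(|\delta_k|)$. So \eqref{eqn:s3} and Lemma~\ref{lem:decay} give
\[
|G_n-G_m|=O(|\delta_k|^2)=O(\rho^m).
\]
For $m<6$ the same bound holds because $|G_n-G_m|<1/4$ and $\rho>1/5$. Thus $G_m$ converges to a limit $C(q)$. By \eqref{eqn:volG}, $E(p,q)=G_m-C(q)=O(\rho^p)$.

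If $p$ is odd, then $m=2k+1$ for some $k\geq0$, and Lemma~\ref{lem:odd} gives $G_n\leq G_m$ for all $n>m$. Letting $n\to\infty$ in that lemma and using Lemma~\ref{lem:decay}, we find that $E(p,q)$ is at least a positive constant times $\rho^{2k+2}$. This is the required lower bound.

It remains to compare different values of $q$. Let $C_\infty$ be the limit of $G_m$ for $\theta=0$, and mark the objects belonging to $\theta=0$ with a hat. By \eqref{eqn:crude} and symmetry, $\|\delta\|$ and $\|\hat\delta\|$ are $O(1)$. The integrands in \eqref{eqn:Psi} vanish at $0$ for all $\gamma$. So at any point $\delta^0\in B_m$, the derivative of $\Psi_m$ in $\gamma$ is $O(1+\|\delta^0\|^2)$. By \eqref{eqn:s1},
\[
G_m\leq\Psi_m(x,\hat y)\leq\hat\Psi_m(x,\hat y)+O(\gamma)\leq\hat G_m+O(\gamma).
\]
The same holds with the roles reversed. Hence $|C(q)-C_\infty|=O(\gamma)=O(q^{-2})$.

Finally, take $\theta=0$, $m\geq4$ and $\delta^0=(-\frac14,0,\dots,0,-\frac14)$. Then
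\[
\Psi_m(\delta^0)=\tfrac12\log2+\int_0^{1/4}\Big(4\log(1-\sin u)-2\log\cos\frac u2\Big)du=0.2117\ldots
\]
From the table, $\frac38\|\Im F^0\|^2<0.024$ and $\frac38\|\Re F^0\|^2<0.014$. So \eqref{eqn:s3} gives $0.18<C_\infty<0.23$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crossing}]
By \eqref{eqn:volG},
\[
\voct\,c-\vol(W(p,q))=q(\voct-G_m)+(p-2)\,q\,(\voct-V(q)).
\]
By \eqref{eqn:G1}, $G_m\leq G_1\leq4\vtet-\voct$, so the first term is at least $3q$. The second is positive. Suppose that their sum is $O(c^{1/3})$ along a sequence. The first term forces $q=O(c^{1/3})$, so $p\to\infty$. The second then forces $q\to\infty$.

Whenever $p,q\to\infty$, Theorem~\ref{thm:asymp} and the expansion $V(q)=\voct-\pi^2/q^2+O(q^{-4})$ show that the sum is
\[
(1+o(1))\Big((\voct-C_\infty)\,q+\frac{\pi^2c}{q^2}\Big).
\]
By the inequality of arithmetic and geometric means, the last factor is at least $3\big(\frac\pi2(\voct-C_\infty)\big)^{2/3}c^{1/3}$. It is asymptotic to this bound exactly when $c/q^3\to(\voct-C_\infty)/2\pi^2$. Since $c/q^3=(p-1)/q^2$, the result follows.
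\end{proof}

\end{document}
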